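\documentclass[11pt]{article}
\usepackage{amsmath,cite,slashed}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}

\title{Heavy-quark electro-production near threshold at NNLO
in the light-quark and longitudinal channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the next-to-next-to-leading order (NNLO) coefficient functions
for light-quark initiated heavy-quark electro-production at leading power in
the heavy-quark velocity. The result covers $F_2$ and $F_{\rm L}$ at any
$Q^2/m^2$. It contains all logarithms, the Coulomb term and the constant, for
which a two-loop soft-quark function with a time-like Wilson line is
evaluated analytically. For the gluon channel, all singular NNLO terms of
$F_{\rm L}$ and the four highest N$^3$LO logarithms of $F_2$ and $F_{\rm L}$
are given.
\end{abstract}

Parton distribution functions (PDFs) at small $x$ are fixed largely by the
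HERA data, a sizable part of which is due to charm production. A consistent
NNLO fit therefore needs the massive coefficient functions of deep-inelastic
scattering at $O(\alpha_{\rm s}^3)$. For the neutral current they are known
exactly only to NLO~\cite{LRSN,HS}. Alekhin, Bl\"umlein and Moch~\cite{ABM}
supplemented their fit by the partial NNLO threshold corrections of
Refs.~\cite{LM,AM} and found a visible effect on the gluon distribution.
Kawamura et al.~\cite{KLMV} later obtained all singular threshold terms of
the gluon coefficient function for $F_2$, leaving its constant undetermined.
For the light-quark channel they used only the limits of high energy and
large $Q^2$. The large-$Q^2$ limit is now complete~\cite{OME}, and the latest
approximations, which include $F_{\rm L}$, are those of Ref.~\cite{BBL}.

Below we determine the threshold limit of both light-quark coefficient
functions at NNLO, Eq.~(\ref{eq:main}). To our knowledge this limit has not
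been derived before, and it is the first NNLO threshold result for this
process at general $Q^2/m^2$ that includes the constant. We then give the
singular terms of the longitudinal gluon function, Eq.~(\ref{eq:FL}), and go
one order higher for both gluon functions, Eq.~(\ref{eq:n3lo}). The
approximation of $F_{\rm L}$ in Ref.~\cite{BBL} has a threshold input of its
own, which we have not compared with Eq.~(\ref{eq:FL}) term by term. As in the
earlier work, the derivation rests on the expansion by regions~\cite{BS} and
on soft-Coulomb factorization~\cite{BFS}. No PDF fit is performed here.

For a heavy quark of pole mass $m$ and charge $e_h$ the contributions
proportional to $e_h^2$ are
\begin{equation}
F_a=\frac{\alpha_{\rm s}e_h^2Q^2}{4\pi^2m^2}\sum_{i=g,q,\bar q}
\int_x^{z_{\max}}\frac{dz}{z}\,f_i(x/z)\sum_{j\ge0}a_s^j\,c^{(j)}_{a,i},
\qquad a=2,{\rm L},
\end{equation}
where $a_s=\alpha_{\rm s}/4\pi$ and $f_i$ are the $\overline{\rm MS}$ momentum
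densities for $n_f$ light flavours. We use $\beta^2=1-4m^2/\hat s$,
$\xi=Q^2/m^2$, $\chi=1+\xi/4$ and
\begin{equation}
D=C_F-\tfrac12C_A,\quad \Delta=C_A-C_F,\quad
\beta_0=\tfrac{11}3C_A-\tfrac23n_f,\quad B=\beta_0-3C_F .
\end{equation}
Final results are quoted for the scale $\mu=m$. At threshold
$c^{(0)}_{2,g}=\pi\beta/(2\chi)$ and
$c^{(0)}_{{\rm L},g}=\pi\xi\beta^3/(3\chi^3)$, that is
$c^{(0)}_{a,g}\propto\beta^{2\ell+1}$ with $\ell=0$ for $F_2$ and $\ell=1$ for
$F_{\rm L}$.

Convolutions become products for the transforms
$\tilde c=\int d\beta^2e^{-N\beta^2}c$. Two logarithms occur,
\begin{equation}
\LL=\ln\frac{2m}{\mu Ne^{\gamma}},\qquad Y=\ln(\chi Ne^{\gamma}),
\end{equation}
with Euler's constant $\gamma$. At $\mu=m$ one has $Y=w-\LL$ with
$w=\ln2\chi$. A factor $1/N$ turns $\beta^{2\nu-2}$ into $\beta^{2\nu}/\nu$. A
factor $\LL^j$ multiplies $\beta^{2\nu-2}$ by $X_j(\nu)$, where
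\begin{equation}
\sum_jX_j(\nu)\frac{t^j}{j!}
=\frac{(2\beta^2e^{-\gamma})^t\,\Gamma(\nu)}{\Gamma(\nu+t)} .
\label{eq:X}
\end{equation}
Thus $X_0=1$, $X_1=\ln2\beta^2-\gamma-\psi(\nu)$, $X_2=X_1^2-\psi'(\nu)$ and
$X_3=X_1^3-3\psi'(\nu)X_1-\psi''(\nu)$. We also write $b=\ln8\beta^2$ and
$b'=\ln2\beta^2$.

The pair is produced in a colour octet, for $F_2$ in the state $^1S_0$. The
polarization vector of a longitudinal photon can be taken along the gluon
momentum $p$. The Born amplitude for gluon polarization $e$ is then
proportional to
\begin{equation}
\bar u(p_Q)\,\slashed p\,v(p_{\bar Q})\left(\frac{e\cdot p_Q}{p\cdot p_Q}
-\frac{e\cdot p_{\bar Q}}{p\cdot p_{\bar Q}}\right).
\label{eq:born}
\end{equation}
At threshold this is a spin triplet with $S_z=0$ in a $P$-wave with
$L_z=\pm1$, whatever the value of $\xi$.

Radiation does not open a competing $S$-wave in $F_{\rm L}$. Charge
conjugation allows only $^1S_0$ in photon-gluon fusion, whereas the initial
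state has $J_z=\pm1$. Supplying the missing unit by a soft transverse momentum
or field strength costs $\beta^2$ in the amplitude. Operators with two
collinear fields cost only $\beta$, but in the gluon channel their loops are
scaleless at this power, cf.\ Ref.~\cite{PW}. In the quark channel they carry
helicity $0$ or $\pm2$, while the leading soft-quark emission leaves a
collinear state of helicity $\pm1$. Finally, corrections linear in the
relative momentum vanish after the angular integration, so a single Coulomb
pole does not promote a power correction to a constant~\cite{BCFMS}.

The gluon functions hence factorize into hard, soft and potential
parts~\cite{BFS,PW},
\begin{equation}
\tilde c_{a,g}=(1+a_sh_a+\dots)\,e^{G}\,\tilde V_\ell,\qquad
V_\ell=c^{(0)}_{a,g}\Big(1+a_s\frac{2\pi^2D}{\beta}+\dots\Big).
\label{eq:fact}
\end{equation}
The exponent depends only on the colour states. Integrating Eqs.~(3.3)--(3.5)
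of Ref.~\cite{KLMV} and moving constants into the hard factor gives
\begin{align}
G={}&a_sA(\LL^2-\LL)
+a_s^2\big[-\tfrac23A\beta_0\LL^3+A(K+\beta_0)\LL^2-d_2\LL\big]\nonumber\\
&+a_s^3\big[\tfrac23A\beta_0^2\LL^4
-\tfrac23A(\beta_1+2K\beta_0+2\beta_0^2)\LL^3+O(\LL^2)\big]+\dots
\label{eq:G}
\end{align}
Here $A=4C_A$, $K=(\frac{67}9-2\zeta_2)C_A-\frac{10}9n_f$,
$\beta_1=\frac{34}3C_A^2-(\frac{10}3C_A+2C_F)n_f$ and
$d_2=C_A[(\frac{2188}{27}-8\zeta_2-20\zeta_3)C_A-\frac{376}{27}n_f]$. At NLO
one finds
\begin{align}
c^{(1)}_{2,g}/c^{(0)}_{2,g}&=4C_Ab^2-20C_Ab+c_0+2\pi^2D/\beta, &
h_2&=c_0+(12\zeta_2-40)C_A,\nonumber\\
c^{(1)}_{{\rm L},g}/c^{(0)}_{{\rm L},g}
&=4C_Ab^2-\tfrac{76}3C_Ab+c_{\rm L}+2\pi^2D/\beta, &
h_{\rm L}&=c_{\rm L}+(12\zeta_2-\tfrac{512}9)C_A .
\label{eq:nlo}
\end{align}
The constants $c_0(\xi)$ and $c_{\rm L}(\xi)$ are one-loop input. The first is
Eq.~(3.10) of Ref.~\cite{KLMV}. The second is defined by
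Eq.~(\ref{eq:nlo}) from the exact NLO function~\cite{LRSN,HS}.

An incoming light quark contributes at leading power by emitting a soft quark
with momentum $k\sim m\beta^2$. The remaining gluon enters the same production
operator as before. The hard and potential factors therefore cancel in the
ratio
\begin{equation}
\frac{\tilde c_{a,q}}{\tilde c_{a,g}}
=\frac{2C_F}{\chi N}\,(a_sr_1+a_s^2r_2+\dots),
\label{eq:ratio}
\end{equation}
which is the same for $F_2$ and $F_{\rm L}$. In particular, the unknown
two-loop hard coefficient is not needed. Soft-quark emission has been resummed
at leading-logarithmic accuracy for other processes~\cite{SQ}, and its
two-loop soft function is known for two light-like Wilson lines~\cite{BJV}.
Here one of the lines is time-like.

We denote quantities before mass factorization in $4-2\ep$ dimensions by a
hat. In the rest frame of the pair $p^0=m\chi$, and the gluon virtuality is
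$t=2p\cdot k=4m\chi k^0y$ with $y=(1-\cos\theta)/2$. Up to terms along $p$,
which are pure gauge, the light-quark tensor is proportional to
$-t\,g^{\mu\nu}$. The emission probability is thus
\begin{equation}
2a_sC_F(1-\ep)\frac{e^{\ep\gamma}}{\Gamma(1-\ep)}\,\frac{dk^0}{m\chi}
\Big(\frac{\mu}{2k^0}\Big)^{2\ep}y^{-1-\ep}(1-y)^{-\ep}dy .
\label{eq:prob}
\end{equation}
Integration with the weight $e^{-Nk^0/m}$ gives
\begin{equation}
\hat r_1=-\frac{1-\ep}{\ep}\,g(\ep)\,e^{-2\ep\LL},\qquad
g(\ep)=e^{-\ep\gamma}\Gamma(1-\ep),
\end{equation}
and subtracting the pole leaves $r_1=1+2\LL$. Hence $c^{(1)}_{a,q}$ equals
$4C_F\beta^2c^{(0)}_{a,g}/[(2\ell+3)\chi]$ times $2b-\frac{13}3$ for $F_2$ and
$2b-\frac{77}{15}$ for $F_{\rm L}$, as in the exact NLO
results~\cite{HS,BDRS}.

At the next order a collinear and a soft region contribute. The collinear loop
depends only on $t$, so it can be read off the unrenormalized one-loop
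$g\to q\bar q$ splitting amplitude~\cite{SPLIT} at small momentum fraction
$z_q$ of the quark. That limit contains a term proportional to $z_q^{-\ep}$,
which belongs to the soft region. The rest is the tree amplitude times
$a_s(\mu^2/t)^\ep e^{\ep\gamma}\Gamma(1+\ep)\Gamma^2(1-\ep)/\Gamma(1-2\ep)$
times
\begin{equation}
j(\ep)=\frac{2\Delta}{\ep^2}+\frac1{1-2\ep}
\left[\frac B\ep+C_A-2C_F+\frac{C_A+2n_f}{3(3-2\ep)}\right].
\end{equation}
Inserting twice this factor into Eq.~(\ref{eq:prob}) yields
\begin{equation}
\hat r_c=-\frac{J}{\ep}\,e^{-\ep(4\LL+Y)},\qquad
J=(1-\ep)\,j(\ep)\,e^{-\ep\gamma}\,\Gamma(1+\ep)\Gamma^2(1-\ep),
\label{eq:rc}
\end{equation}
where $J=2\Delta/\ep^2+(B-2\Delta)/\ep+J_0+J_1\ep+O(\ep^2)$ and
\begin{align}
J_0&=\tfrac{43}9C_A-5C_F-\tfrac49n_f+3\zeta_2\Delta,\nonumber\\
J_1&=\tfrac{230}{27}C_A-8C_F-\tfrac{26}{27}n_f
+\tfrac32\zeta_2(B-2\Delta)+\tfrac23\zeta_3\Delta .
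\end{align}

For the soft region let $v$ be the velocity of the pair and $n\propto p$, with
$n\cdot v=1$ and $k^+=n\cdot k$. In the gauge $n\cdot A=0$ the light-like
Wilson lines disappear. The soft quark is created with the weight $1/k^+$ at
the starting point of an adjoint line along $v$. The lines of the amplitude
and its conjugate combine into a finite segment, as in the heavy-quark jet
function~\cite{JSS}. The soft function is therefore the discontinuity of a
two-point function in the energy $\omega$. At lowest order this function is
\begin{equation}
\int\frac{[dk]}{P\,E\,k^+},\qquad [dk]=\frac{d^{4-2\ep}k}{i(2\pi)^{4-2\ep}},
\qquad P=-k^2,\quad E=v\cdot k-\omega .
\label{eq:lo}
\end{equation}

After the Laplace transform the segment has Euclidean length $\tau=N/m$. Then
$1/E$ becomes $e^{-\tau v\cdot k}$, $\omega$ becomes $-\partial_\tau$, and a
product of two factors $1/E$ becomes an integral over the division of $\tau$
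into two intervals. The transverse integrals are Gaussian. A massless line
which spans a length $u$ and carries a factor $f(k^+)$ gives
\begin{equation}
(4\pi)^{\ep-2}(4/u)^{1-\ep}\int_0^\infty d\kappa\,
\kappa^{-\ep}e^{-u\kappa}f(2\kappa).
\label{eq:line}
\end{equation}
A virtuality $k^2$ adds the factor $e^{-uk^2/2k^+}$. It follows that a squared
propagator adds $u/2k^+$. It also follows that replacing $\delta(k^2)$ by
$(k^2)^{-1-\ep}$ multiplies Eq.~(\ref{eq:lo}) by
$(\tau/2)^{2\ep}\Gamma(-2\ep)$.

There are three one-gluon corrections. The self-energy of the $v$-line
factorizes in $\tau$ space. It equals the one-loop soft function of the gluon
channel and cancels in Eq.~(\ref{eq:ratio}). The other two give
$\hat r_s=\hat r_1e^{-2\ep\LL}(s_F+s_A)$. The quark self-energy is the
one-loop quark jet function, with spectral density
$-a_sC_Fe^{\ep\gamma}\mu^{2\ep}(k^2)^{-1-\ep}(4-\ep)\Gamma(2-\ep)/
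[\ep\,\Gamma(2-2\ep)]$. By the last rule,
\begin{equation}
s_F=C_F\,g(\ep)\,\frac{(4-\ep)(1-\ep)}{2\ep^2(1-2\ep)} .
\end{equation}

In the third diagram a gluon of momentum $k_3=k_2-k_1$ is exchanged between
the quark and the $v$-line, with colour factor $-C_A/2$. Let
$\langle f\rangle$ be $\int[dk_1][dk_2]\,f/(P_1P_2P_3E_1E_2)$ in $\tau$ space,
divided by Eq.~(\ref{eq:lo}) and by $(4\pi)^{\ep-2}(\tau/2)^{2\ep}$, at
$\tau=1$. Then
\begin{equation}
s_A=-\frac{C_A}2e^{-\ep\gamma}\langle\mathcal N\rangle,\qquad
\mathcal N=\frac{{\rm Tr}[\slashed k_1\gamma^\mu\slashed k_2\slashed n]}
{4k_1^+k_2^+}
\Big(-v_\mu+\frac{n_\mu\,v\cdot k_3+k_{3\mu}}{k_3^+}\Big).
\end{equation}
Taking the trace and using the symmetry $k_1\leftrightarrow k_2$, we may
replace
\begin{equation}
\mathcal N\to-\frac{2(E_2+\omega)}{k_2^+}+\frac{P_3-2P_2}{2k_1^+k_2^+}
-\frac{4E_1}{k_3^+}-\frac{2P_2}{k_2^+k_3^+}.
\label{eq:num}
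\end{equation}

Every term except the one with $\omega$ cancels a propagator. If it cancels
$E_1$ or $E_2$, a massless one-loop subintegral remains, which is proportional
to $\Gamma(\ep)P^{-\ep}\int_0^1dz\,z^{-1-\ep}(1-z)^{-\ep}$. The spectral
density of $P^{-1-\ep}$ is $(k^2)^{-1-\ep}/[\Gamma(-\ep)\Gamma(1+\ep)]$. In
the other terms Eq.~(\ref{eq:line}) applies to two independent lines. In this
way
\begin{align}
I_0&=\Big\langle\frac{E_2}{k_2^+}\Big\rangle
=\Big\langle\frac{E_1}{k_3^+}\Big\rangle=-\frac{\Gamma(1-\ep)}{2\ep^2},\qquad
I_1=\Big\langle\frac{P_3}{k_1^+k_2^+}\Big\rangle
=\frac{2\Gamma(-\ep)\Gamma^2(2\ep)}{\Gamma(4\ep)},\nonumber\\
I_2&=\Big\langle\frac{P_2}{k_1^+k_2^+}\Big\rangle
=\frac{2\Gamma(-2\ep)}{\Gamma(-\ep)}\int_0^1du\,u^{\ep-1}\int_0^\infty dy\,
\frac{y^{-\ep}(1+uy)^{2\ep}}{1+y}.
\end{align}
Partial fractions give
$\langle P_2/(k_2^+k_3^+)\rangle=\langle P_2/(k_1^+k_3^+)\rangle-I_2
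=2I_0-I_2$.

The remaining integral yields to the triangle relation of Ref.~\cite{BG},
since $k_2^+$ does not depend on $k_1$. Integration by parts with
$\partial_{k_1}\!\cdot(k_1-k_2)$ gives
\begin{equation}
-2\ep\Big\langle\frac1{k_2^+}\Big\rangle
=\Big\langle\frac{P_3}{P_1k_2^+}\Big\rangle
-\Big\langle\frac{P_2}{P_1k_2^+}\Big\rangle
-\Big\langle\frac{E_2}{E_1k_2^+}\Big\rangle
=\frac{I_1}4-\frac{I_2}2-I_0 .
\end{equation}
The integral on the left scales as $\tau^{4\ep}$, so
$\langle\omega/k_2^+\rangle=-4\ep\langle1/k_2^+\rangle$.
Equation~(\ref{eq:num}) then becomes
\begin{equation}
\langle\mathcal N\rangle=-6I_0-\tfrac12I_1+3I_2 .
\end{equation}

To expand $I_2$ we use a Mellin--Barnes representation of $(1+uy)^{2\ep}$,
\begin{equation}
I_2=\frac2{\Gamma(-\ep)}\int\frac{dz}{2\pi i}\,
\frac{\Gamma(-z)\Gamma(z-2\ep)\Gamma(1+z-\ep)\Gamma(\ep-z)}{z+\ep},
\end{equation}
and shift the contour to ${\rm Re}\,z=\frac12$ across the poles at $z=0$ and
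$z=\ep$. On the new contour the integrand at $\ep=0$ is
$\pi^2/(z\sin\pi z)^2$, and its integral is $2\zeta_3$. Hence
\begin{equation}
I_2=\frac{\Gamma(1-2\ep)}{\Gamma(1-\ep)}\left[\frac{\pi}{\ep\sin\pi\ep}
-\frac{\Gamma^2(1-\ep)}{\ep^2\Gamma(1-2\ep)}-4\zeta_3\ep+O(\ep^2)\right],
\end{equation}
or $e^{-\ep\gamma}I_2=2\zeta_2-2\zeta_3\ep+O(\ep^2)$. Together with
$e^{-\ep\gamma}(-6I_0-\frac12I_1)=4/\ep^2-2\zeta_2+\frac{52}3\zeta_3\ep
+O(\ep^2)$ this gives
\begin{equation}
s_A=-C_A\Big[\frac2{\ep^2}+2\zeta_2+\frac{17}3\zeta_3\,\ep+O(\ep^2)\Big].
\label{eq:sA}
\end{equation}
The soft contribution through $O(\ep^0)$ is therefore
\begin{align}
\hat r_s\,e^{4\ep\LL}={}&C_A\Big[\frac2{\ep^3}-\frac2{\ep^2}
+\frac{3\zeta_2}\ep-3\zeta_2+\frac{19}3\zeta_3\Big]\nonumber\\
&-C_F\Big[\frac2{\ep^3}-\frac1{2\ep^2}+\frac{2+2\zeta_2}\ep+\frac72
-\frac{\zeta_2}2+\frac43\zeta_3\Big].
\label{eq:rs}
\end{align}

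Mass factorization requires the splitting functions~\cite{FP} at the large
moment $\chi N$. They are $P_{qq}-P_{gg}=a_s\delta$ and
$P_{gq}=2C_F(a_s+a_s^2\mathcal P)/(\chi N)$, with $\delta=4\Delta Y-B$ and
\begin{equation}
\mathcal P=2\Delta Y^2-2(B+2\Delta)Y+\tfrac{218}9C_A-(12+2\zeta_2)C_F
-\tfrac{32}9n_f .
\end{equation}
In terms of the $\overline{\rm MS}$ transition functions $\Gamma_{ij}$, the
unfactorized ratio is
$(\Gamma_{qq}\tilde c_{a,q}/\tilde c_{a,g}+\Gamma_{gq})/\Gamma_{gg}$.
Expanding it, and including the coupling counterterm $-\beta_0\hat r_1/\ep$,
we get
\begin{equation}
r_2=\hat r_c+\hat r_s+\frac{\delta-\beta_0}{\ep}
\Big(\hat r_1+\frac1{2\ep}\Big)+\frac{\mathcal P}{2\ep}.
\end{equation}
All poles cancel for each colour factor, which tests Eqs.~(\ref{eq:rc}) and
(\ref{eq:rs}) independently of their derivation. The finite part is
\begin{align}
r_2&=\tfrac13\Delta Y^3-(\tfrac12B-\Delta)Y^2+\rho_1Y+\rho_0
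+2(\delta-\beta_0)(\LL^2+\LL)+2\mathcal P\LL,\label{eq:r2}\\
\rho_1&=\tfrac{43}9C_A-5C_F-\tfrac49n_f+\zeta_2\Delta,\nonumber\\
\rho_0&=\big(\tfrac{17}3\zeta_3-\tfrac{230}{27}\big)C_A
+\big(\tfrac92+\tfrac12\zeta_2-\tfrac23\zeta_3\big)C_F
+\tfrac{26}{27}n_f-\tfrac12\zeta_2\beta_0 .\nonumber
\end{align}

We now multiply Eq.~(\ref{eq:ratio}) by Eq.~(\ref{eq:fact}) and write
$r_2+r_1[A(\LL^2-\LL)+h_a]=\sum_jv_j\LL^j$. Inverting the transform gives our
main result,
\begin{equation}
c^{(2)}_{a,q}=c^{(0)}_{a,g}\,\frac{4C_F\beta^2}{\chi}
\bigg\{\sum_{j=0}^3\frac{v_j\,X_j(\ell+\frac52)}{2\ell+3}
+\frac{\pi^2D}{\beta}\,\frac{1+2X_1(\ell+2)}{\ell+1}+O(\beta\ln\beta)\bigg\},
\label{eq:main}
\end{equation}
where
\begin{align}
v_3&=\tfrac{11}3C_A+\tfrac{13}3C_F,\qquad
v_2=\Delta w-3C_A-\tfrac{11}2C_F-\tfrac12\beta_0,\nonumber\\
v_1&=3\Delta w^2-(3B+2\Delta)w+(25-\zeta_2)C_A-(13+3\zeta_2)C_F-4n_f+2h_a,
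\nonumber\\
v_0&=\tfrac13\Delta w^3-(\tfrac12B-\Delta)w^2+\rho_1w+\rho_0+h_a .
\label{eq:v}
\end{align}

Higgs production offers a check of the finite terms. There the collinear
region and $s_F$ are the same as here. The second Wilson line is light-like,
so $s_A$ can differ, but pole cancellation confines the difference to its
$O(\ep)$ term. For $\mu=M_H$ one has $w=0$, the Coulomb term is absent, and
the gluon factor is $1+a_s(24\LL^2+22+48\zeta_2)$. With $y=\ln(1-z)$,
Eq.~(\ref{eq:r2}) then gives the coefficient of $(\alpha_{\rm s}/\pi)^2$ in
the $qg$ channel as
\begin{align}
&\tfrac{367}{54}y^3+\big(\tfrac{85}{36}+\tfrac1{18}n_f\big)y^2
+\big(\tfrac{341}{18}-\tfrac{50}9\zeta_2-\tfrac23n_f\big)y\nonumber\\
&\qquad+\tfrac{11}{27}+\tfrac{29}6\zeta_2+\tfrac{13}{81}n_f
+\tfrac{293}{18}\zeta_3 .
\end{align}
This is the result of Harlander and Kilgore~\cite{HK} in every term but the
last, where they have $\frac{311}{18}\zeta_3$. The difference corresponds to
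$\frac{23}3$ in place of $\frac{17}3$ in Eq.~(\ref{eq:sA}), exactly the place
where the two geometries may differ. The value $\frac{17}3$ itself is not
tested by this comparison.

For the longitudinal gluon function at NNLO we need the potential factor
$V_1$ to second order. Its ingredients have been studied for colour-singlet
quarks~\cite{BPR,HR}, for squarks~\cite{PW} and for real photons~\cite{OZ},
and we derive them here for the state of Eq.~(\ref{eq:born}). Pure Coulomb
exchange gives the Sommerfeld factor $(1+\ell\eta^2)\,2\pi\eta/(1-e^{-2\pi\eta})$
with $\eta=D\alpha_{\rm s}/2\beta$.

At one loop the Coulomb potential at momentum transfer $q$ acquires the factor
$1+a_s[a_1+\beta_0\ln(\mu^2/q^2)]$, where
$a_1=\frac{31}9C_A-\frac{10}9n_f$. The logarithm is generated by a factor
$(\mu^2/q^2)^u$, that is by a potential proportional to $r^{2u-1}$. Its
first-order effect is proportional to
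$\int_0^\infty dx\,x^{2u-1}\hat\jmath_\ell\hat n_\ell$, with Riccati--Bessel
functions. These satisfy $\hat\jmath_0\hat n_0=\frac12\sin2x$ and
$\hat\jmath_1\hat n_1=\frac12(x^{-2}-1)\sin2x-x^{-1}\cos2x$. The term
$\pi\eta$ is thereby multiplied by
\begin{equation}
\Big(\frac{\mu}{2m\beta}\Big)^{2u}\,\frac{\tan\pi u}{\pi u}\,
\Big(\frac{1+u}{1-u}\Big)^{\ell},
\end{equation}
whose derivative at $u=0$ and $\mu=m$ is $2\ell-2\ln2\beta$.

A further logarithm comes from the relativistic corrections. With
$\alpha=D\alpha_{\rm s}$, the octet Hamiltonian~\cite{BCFMS} without contact
terms, which do not act on $P$-waves, has the perturbation
\begin{equation}
\delta H=-\frac{\nabla^4}{4m^3}+\frac{\alpha}{2m^2r}(\nabla^2+\partial_r^2)
+\frac{\alpha\,\sigma}{m^2r^3}-\frac{C_AD\alpha_{\rm s}^2}{2mr^2}.
\end{equation}
Here $\sigma=\frac32\,{\bf L\cdot S}+\frac32({\bf S\cdot\hat r})^2-1$. In the
state of Eq.~(\ref{eq:born}) the expectation values are
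${\bf L\cdot S}=0$ and $({\bf S\cdot\hat r})^2=1-\hat r_z^2=\frac45$, so
$\sigma=\frac15$.

For $r\ll1/m\beta$ the Coulomb $P$-wave is
$\psi_0=r-\frac14m\alpha r^2+\dots$, and
\begin{equation}
\delta H\,\psi_0=\frac{\alpha A_1}{m^2r^2}+\frac{\alpha^2A_2}{mr}+\dots,\qquad
A_1=\sigma-\frac12,\quad A_2=-\frac{\sigma+3}4-\frac{C_A}{2D}.
\end{equation}
The equation $(\nabla^2/m+\alpha/r)\,\delta\psi=\delta H\,\psi_0$ is solved by
$\delta\psi=-\alpha A_1/2m+\gamma_1\,r\ln r+\dots$ with
\begin{equation}
\gamma_1=\frac{\alpha^2}3\Big(A_2+\frac{A_1}2\Big)
=-\alpha_{\rm s}^2D\Big[\frac{C_A}6+\frac{4-\sigma}{12}D\Big].
\end{equation}
For $D\to C_F$ and $\sigma=-4,-1,\frac75$ this reproduces the anomalous
dimensions of the $^3P_{0,1,2}$ currents~\cite{HR}. The wave function is
normalized at $r\sim1/m\beta$ and probed at $r\sim1/m$, so the rate acquires
the factor $1+2\gamma_1\ln\beta$. Up to a constant we obtain
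\begin{align}
\frac{V_\ell}{c^{(0)}_{a,g}}=1&+a_s\frac{2\pi^2D}\beta
\big[1+a_s(a_1+2\ell\beta_0-2\beta_0\ln2\beta)\big]\nonumber\\
&+a_s^2\Big[\frac{4\pi^2D^2(2\zeta_2+\ell)}{\beta^2}-\kappa_\ell\ln\beta\Big],
\label{eq:V}
\end{align}
with $\kappa_1=16\pi^2D(\frac13C_A+\frac{19}{30}D)$. The $S$-wave value is
$\kappa_0=32\pi^2DC_F$~\cite{BCFMS,KLMV}.

For $\ell=0$, Eqs.~(\ref{eq:X}), (\ref{eq:fact}), (\ref{eq:G}) and
(\ref{eq:V}) return Eq.~(3.18) of Ref.~\cite{KLMV} at $\mu=m$. For $\ell=1$
they give
\begin{align}
\frac{c^{(2)}_{{\rm L},g}}{c^{(0)}_{{\rm L},g}}={}&8C_A^2b^4
-C_A\big(\tfrac{1000}9C_A-\tfrac{16}9n_f\big)b^3
+C_A\big[(\tfrac{5272}9-104\zeta_2)C_A-\tfrac{64}3n_f+4c_{\rm L}\big]b^2
\nonumber\\
&+C_A\big[(468\zeta_3+\tfrac{2240}3\zeta_2-\tfrac{56396}{27})C_A
+(\tfrac{3064}{27}-16\zeta_2)n_f-\tfrac{76}3c_{\rm L}\big]b
-\tfrac12\kappa_1b\nonumber\\
&+\frac{2\pi^2D}\beta\Big[4C_A(b'^2-3b')-2\beta_0\ln2\beta+c_{\rm L}
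+(8\zeta_2-\tfrac{307}9)C_A-\tfrac{22}9n_f\Big]\nonumber\\
&+\frac{4\pi^2D^2(1+2\zeta_2)}{\beta^2}+O(\beta^0).
\label{eq:FL}
\end{align}

The same formulae fix the four highest logarithms at $O(\alpha_{\rm s}^4)$.
The two-loop hard coefficient, the third-order potential effects and the power
corrections enhanced by two Coulomb poles first enter at $\ln^2\beta$, as in
hadro-production~\cite{PS}. The part of $c^{(3)}_{a,g}/c^{(0)}_{a,g}$ without
inverse powers of $\beta$ is therefore
$\sum_{j=3}^6e_jX_j(\ell+\frac32)+O(\ln^2\beta)$, with
\begin{align}
e_6&=\tfrac16A^3,\qquad e_5=-\tfrac12A^3-\tfrac23A^2\beta_0,\nonumber\\
e_4&=\tfrac12A^3+A^2\big(K+\tfrac53\beta_0+\tfrac12h_a\big)
+\tfrac23A\beta_0^2,\nonumber\\
e_3&=-\tfrac16A^3-A^2(K+\beta_0+h_a)-A\big(d_2+\tfrac12\kappa_\ell\big)
-\tfrac23A\big[\beta_1+\beta_0(2K+2\beta_0+h_a)\big].
\label{eq:n3lo}
\end{align}

The coefficients of Eq.~(\ref{eq:main}) for charm production in the 3-flavour
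scheme and bottom production in the 4-flavour scheme are listed in
Table~\ref{tab:v}. Combined with Ref.~\cite{KLMV}, our results cover the NNLO
threshold behaviour of all four coefficient functions proportional to $e_h^2$.
At leading power in $\beta$ only the two gluon constants are still missing.
The quark terms are suppressed by $\beta^2$ relative to the gluon ones, so
their use is to fix the threshold end of interpolations such as those of
Refs.~\cite{KLMV,BBL}. Their effect on the PDFs and on $\alpha_{\rm s}$ has to
be determined in a fit.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
 & $n_f=3$ & $n_f=4$\\
\hline\hline
$v_3$ & $16.78$ & $16.78$\\ \hline
$v_2$ & $1.67w-20.83$ & $1.67w-20.50$\\ \hline
$v_1-2h_a$ & $5w^2-18.33w+34.15$ & $5w^2-16.33w+30.15$\\ \hline
$v_0-h_a$ & $0.56w^3-0.83w^2+9.07w-3.61$ & $0.56w^3-0.50w^2+8.63w-2.09$\\
\hline
\end{tabular}
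\end{center}
\caption{The coefficients of Eq.~(\ref{eq:v}) for $C_A=3$ and $C_F=4/3$, with
$w=\ln(2+\xi/2)$.}
\label{tab:v}
\end{table}

\end{document}
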